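\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\norma}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dv}{div}

\title{Local and hard congestion limits\\ of a non-local model for material flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a non-local material flow model in which a repulsion of strength $\kappa$ and range $\delta$ is switched on by a Heaviside function at the maximal density. For screened Coulomb forces in any space dimension, we prove that the maximal density is exceeded by at most $C/\kappa$, uniformly in time and in $\delta$. As $\delta\to0$, solutions converge to a strongly degenerate diffusion, at a rate that does not depend on whether or how the Heaviside function is smoothed. Our main result is a phase transition in the joint limit $\delta\to0$, $\kappa\to\infty$ for forces with exponential tail, governed by $L=\lim\delta\log\kappa$. The limit is the Hele-Shaw congestion model if $L=0$ and the granular (sandpile) model if $L=\infty$. In between, it is a new well-posed free boundary problem, in which congested regions have a fluid core and a granular rim.
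\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification:} 35L65, 35K65, 35R35, 35B25

\section{Introduction}

We are concerned with the non-local conservation law
\begin{equation}\label{eq:1}
\left\{\begin{array}{ll}
\partial_t\rho+\dv\big(\rho\,v(x)-\kappa\,\rho\,H(\rho-1)\,\nabla\eta_\delta*\rho\big)=0,\quad&(t,x)\in\R^+\times\Omega,\\
\rho(0,x)=\rho_o(x),&x\in\Omega,
\end{array}\right.
\end{equation}
on the torus $\Omega=\R^d/\mathbb Z^d$, $d\ge1$. The unknown $\rho$ is the density of parts on a conveyor belt, which moves with velocity $v$. When the maximal density $1$ is reached, the Heaviside function $H$ switches on a repulsion of strength $\kappa$ and range $\delta$.

The model goes back to \cite{GHSSV}, where the repulsion is in addition normalised so as to have bounded speed. Rossi, K\"otz, Goatin and G\"ottlich \cite{RKGG} proved well-posedness of that version for smooth $H$ and smooth kernels. Their estimates degenerate when $H$ steepens or the kernel concentrates, and their simulations can exceed the maximal density considerably; see also \cite{GGZ}. The unnormalised form \eqref{eq:1} is the one that arises in the formal derivation from Newtonian particles in \cite[Section~2.2]{WGA}, which builds on \cite{GKT}. A Taylor expansion leads there to the local model
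\begin{equation}\label{eq:loc}
\partial_t\rho+\dv(\rho v)=\Delta B(\rho),\qquad B(r)=\kappa\int_0^r c\,H(c-1)\,dc .
\end{equation}

The purpose of the repulsion is to enforce $\rho\le1$. It is thus natural to ask whether it does, and which constrained dynamics it describes when the parts are small and stiff. The literature offers two candidates. In the Hele-Shaw model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}, excess mass is displaced by a pressure gradient. In the granular model of Ennaji, Igbida and Jradi \cite{EIJ}, obtained in \cite{IU} as a subsequential limit of $p$-Laplacian problems, it travels along shortest paths, as on a sandpile. They are the cases $L=0$ and $L=\infty$ of
\begin{equation}\label{eq:PL}
\left\{\begin{array}{l}
\partial_t\rho+\dv(\rho v)=\dv(\nabla p+\lambda\nabla u),\\
0\le\rho\le1,\quad 0\le u\le L,\quad|\nabla u|\le1,\quad p\ge0,\quad\lambda\ge0,\\
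(1-\rho)(u+p)=(L-u)\,p=(1-|\nabla u|)\,\lambda=0 .
\end{array}\right.
\end{equation}
We prove that $\rho\le1+C/\kappa$, we justify \eqref{eq:loc}, and we show that \eqref{eq:1} converges to \eqref{eq:PL} with $L=\lim\delta\log\kappa$. The mechanism is the following. For a kernel with exponential tail, free space attracts a part at depth $u$ inside a congested region with a force of order $\kappa e^{-u/\delta}$. This force is negligible beyond depth $L$. In the rim $u<L$ it is overwhelming, and only a vanishing fraction of the parts moves. To our knowledge, problem \eqref{eq:PL} is new for $0<L<\infty$, and neither end point has been derived from a material flow model of type \eqref{eq:1} before.

Diffusive limits of non-local equations are well studied when the mobility is linear, see \cite{LM,DDMS,ES} and, for rates, \cite{ABPR} and the references therein. Nonlinear mobilities have been treated in the presence of an additional local diffusion, see for instance \cite{Z}. The work closest to ours is that of David, Jacobs and Kim \cite{DJK} on Brinkman's law. There the stiffness lies in the pressure law, and the local and stiff limits commute. For \eqref{eq:1} they do not. The good sign of the entropy production for kernels with a Newtonian singularity, on which we rely, was exploited in \cite{DDMS,DJK}; see also \cite{PD}.

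We point out the limits of our setting. We do not treat the normalised repulsion. Moreover, for $d\ge2$ our forces have a Coulomb singularity, so that the Gaussian kernel used in the simulations of \cite{RKGG} is not covered.

Section~\ref{sec:MR} contains the statements. Existence and the uniform estimates are proved in Section~\ref{sec:ex}. Section~\ref{sec:dep} establishes an $L^1$ contraction for the limit problems, which yields the convergence in Section~\ref{sec:conv}. Section~\ref{sec:comp} compares the limit models on an explicit solution.

\section{Main results}\label{sec:MR}

We always take $0<\delta\le1/2$ and $\kappa\ge1$. We write $k_\delta=\delta^{-d}k(\cdot/\delta)$ for any kernel $k$, $Q=\,]0,T[\,\times\Omega$ with $T>0$ arbitrary, and
\[
s=-\dv v,\qquad D_t=\partial_t+v\cdot\nabla,\qquad \T g=\partial_tg+\dv(gv)=D_tg-sg .
\]
Our standing assumptions are $\rho_o\in L^\infty(\Omega;\R^+)$ and:
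\begin{itemize}
\item[$\boldsymbol{(v)}$] $v\in C^2(\Omega;\R^d)$.
\item[$\boldsymbol{(H)}$] $H:\R\to[0,1]$ is non-decreasing. We set $f(r)=rH(r-1)$ for $r\ge0$, and call $\mathcal G$ the graph of $f$ with its jumps filled in.
\item[$\boldsymbol{(\eta)}$] $\eta\in W^{1,1}(\R^d)$, $\int\eta=1$ and $\nabla\eta(x)=-N(|x|)\,e^{-|x|}\,x/|x|^d$, where $N\ge0$ is non-increasing and Lipschitz continuous on $[0,\infty[$.
\end{itemize}
Compactly supported kernels are allowed, such as the linear spring $\eta=\frac32(1-|x|)_+^2$ for $d=1$. We say that $\eta$ has an \emph{exponential tail} if $N>0$ and $\log N(r)=o(r)$ as $r\to\infty$. The basic example is $N$ constant, which gives $\eta=\frac12e^{-|x|}$ for $d=1$. Assumption $\boldsymbol{(\eta)}$ implies
\begin{equation}\label{eq:mu}
\Delta\eta=\mu-a\,\delta_0,\qquad \mu=(N-N')(|x|)\,\frac{e^{-|x|}}{|x|^{d-1}}\ge|\nabla\eta|,\qquad a=\int\mu,\qquad\int\mu\,x\otimes x=2\,\mathrm{Id},
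\end{equation}
where $\delta_0$ is the Dirac mass. For the stiff limit we add:
\begin{itemize}
\item[$\boldsymbol{(S)}$] $H$ is the Heaviside function, $\rho_o\le1$ and $M=\int_\Omega\rho_o\in\,]0,1[$.
\end{itemize}

We work with entropy process solutions \cite{EGH}, which may depend on an extra variable $\alpha\in\,]0,1[$. For a function $g(t,x,\alpha)$ we set
\[
\bar g=\int_0^1g\,d\alpha,\qquad k*g=k*\bar g,\qquad \LL g=\delta^{-2}(\mu_\delta*g-a\,g).
\]
The symbol $\int$ without a domain or differential denotes integration in $(x,\alpha)$, and $\iint$ includes time. Norms and measures of sets include $\alpha$, and relations between distributions are meant after integration in $\alpha$.

\begin{definition}\label{def:sol}
A solution to \eqref{eq:1} is a measurable map $(\rho,m):\R^+\times\Omega\times\,]0,1[\,\to\mathcal G$, bounded on bounded time intervals, such that, with $q=\kappa\,\eta_\delta*\rho$ and for all $(c,\theta)\in\mathcal G$,
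\begin{align}
\T\rho&=\dv(m\nabla q),\label{eq:weak}\\
\T(\rho-c)_+&\le\dv\big((m-\theta)_+\nabla q\big)+\one_{\rho+m>c+\theta}\,(c\,s+\kappa\,\theta\,\LL\rho),\label{eq:ent}
\end{align}
in distributions on $[0,\infty[\,\times\Omega$, with initial values $\rho_o$ and $(\rho_o-c)_+$.
\end{definition}

Without dependence on $\alpha$ one has $\kappa\LL\rho=\Delta q$, and \eqref{eq:ent} is Kru\v zkov's condition. Our results hold for every solution, so in particular for all ordinary entropy solutions. Uniqueness for \eqref{eq:1} is neither claimed nor needed.

\begin{theorem}\label{thm:ex}
Problem \eqref{eq:1} has a solution, and every solution satisfies $\norma{\rho(t)}_\infty\le\norma{\rho_o}_\infty e^{\norma s_\infty t}$. Under $\boldsymbol{(S)}$, every solution satisfies for all times
\[
\rho\le1+C_\infty/\kappa,
\]
where $C_\infty$ depends only on $d$, $\eta$, $\norma s_\infty$ and $M$.
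\end{theorem}

A weak solution to \eqref{eq:loc} is a distributional solution $\rho\in L^\infty(Q;\R^+)$ with initial value $\rho_o$ and $\nabla B(\rho)\in L^2(Q)$.

\begin{theorem}[Local limit]\label{thm:loc}
Fix $\kappa$. As $\delta\to0$, all solutions to \eqref{eq:1} converge in $L^1(Q\times\,]0,1[)$ to the unique weak solution $\rho_*$ of \eqref{eq:loc}. Moreover,
\[
\norma{\bar\rho-\rho_*}^2_{L^\infty(0,T;H^{-1})}\le C\,\delta\log(1/\delta),
\]
with $C$ independent of $\delta$ and of $H$.
\end{theorem}

In \eqref{eq:PL} the flux $\Sigma=\lambda\nabla u$ is a priori only a measure. Formally, testing the equation with $u$ gives $\int\Sigma\cdot\nabla u=\int su$, which explains the last condition below.

\begin{definition}\label{def:PL}
Let $L\in[0,\infty]$. A function $\rho:Q\to[0,1]$ is a weak solution to \eqref{eq:PL} if there are $u,p\in L^\infty(Q;\R^+)$ and a weakly measurable family of vector measures $\Sigma(t)$ on $\Omega$ such that $\T\rho=\Delta p+\dv\Sigma$ with initial value $\rho_o$, $\nabla p\in L^2(Q)$, and almost everywhere
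\[
u\le L,\qquad|\nabla u|\le1,\qquad(1-\rho)(u+p)=0,\qquad p\,\one_{u<L}=0,\qquad|\Sigma(t)|(\Omega)\le\int s\,u(t).
\]
\end{definition}

If $M<1$, then $u(t)$ vanishes somewhere, so that $u\le\sqrt d/2$. Hence all $L\ge\sqrt d$ give the same problem, the granular one.

\begin{theorem}[Hard congestion limit]\label{thm:main}
Let $\boldsymbol{(S)}$ hold and let $L\in[0,\infty]$.
\begin{enumerate}
\item Problem \eqref{eq:PL} has a unique weak solution $\rho^L$. For two initial data as in $\boldsymbol{(S)}$ and a.e.~$t$,
\[
\int(\rho^L_1-\rho^L_2)_+(t)\le\int(\rho_{o,1}-\rho_{o,2})_+ .
\]
\item Let $\delta_j\to0$, $\kappa_j\to\infty$ and $\delta_j\log\kappa_j\to L$. If $L>0$, assume that $\eta$ has an exponential tail. Then any corresponding solutions $\rho_j$ to \eqref{eq:1} converge to $\rho^L$ in $L^1(Q\times\,]0,1[)$.
\item Every solution to \eqref{eq:1} satisfies, with $C$ independent of $\delta$ and $\kappa$,
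\[
\norma{\bar\rho-\rho^0}^2_{L^\infty(0,T;H^{-1})}\le C\big(\delta\log(\kappa/\delta)+1/\kappa\big).
\]
\end{enumerate}
\end{theorem}

Section~\ref{sec:comp} shows that $\rho^L$ does depend on $L$. For exponential tails, the condition $\delta\log\kappa\to0$ is therefore sharp for convergence to the Hele-Shaw model.

\section{Existence and uniform estimates}\label{sec:ex}

In this section $C$ may depend on $d,v,\eta,T,\rho_o$ and on test functions, but not on $\delta$, $\kappa$ or $H$. Writing $[g]=g(x,\alpha)-g(x',\alpha')$, we define for an even kernel $k\ge0$
\[
\E_k(g_1,g_2)=\frac1{2\delta^2}\int_{\Omega\times]0,1[}\int_{\R^d\times]0,1[}k_\delta(x-x')\,[g_1]\,[g_2]\,dx'd\alpha'\,dx\,d\alpha .
\]
We set $\E_k(g)=\E_k(g,g)$ and $\E=\E_\mu$, so that $\E(g_1,g_2)=-\int g_1\LL g_2$. This quantity is non-negative when $g_1$ and $g_2$ are non-decreasing functions of $\rho+m$.

\subsection{Construction of a solution}

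Replace $H$ and $\rho_o$ by mollifications at scale $\varepsilon$, call $f^\varepsilon$ the resulting mobility, and add $\varepsilon\Delta\rho$ to the right-hand side of \eqref{eq:1}. Since $\nabla\eta\in L^1$, Duhamel's formula gives a local classical solution $\rho^\varepsilon\ge0$. At a spatial maximum $\Delta q^\varepsilon=\kappa\LL\rho^\varepsilon\le0$. Thus $\rho^\varepsilon\le\norma{\rho_o}_\infty e^{\norma s_\infty t}$, and the solution is global. It satisfies \eqref{eq:weak} and \eqref{eq:ent} for the graph of $f^\varepsilon$, up to the terms $\varepsilon\Delta\rho^\varepsilon$ and $\varepsilon\Delta(\rho^\varepsilon-c)_+$.

Parametrise the graphs by $y=c+\theta$. These parametrisations converge locally uniformly to that of $\mathcal G$. By nonlinear weak-$*$ compactness \cite{EGH}, there are a subsequence and a map $(\rho,m)$ with values in $\mathcal G$ such that
\[
g\big(\rho^\varepsilon+f^\varepsilon(\rho^\varepsilon)\big)\overset*\rightharpoonup\int_0^1g(\rho+m)\,d\alpha\quad\text{for all continuous }g .
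\]
By the equation, the $\rho^\varepsilon$ are weakly equicontinuous in time, so $\nabla q^\varepsilon$ and $\mu_\delta*\rho^\varepsilon$ converge locally uniformly. We obtain \eqref{eq:weak}, and \eqref{eq:ent} for all $y$ such that $\{\rho+m=y\}$ is negligible. The remaining $y$ follow by right continuity.

\subsection{$L^\infty$ bound}

Integrating \eqref{eq:ent} in space gives
\begin{equation}\label{eq:int}
\frac d{dt}\int(\rho-c)_++\kappa\theta\,\E(\one_{\rho+m>c+\theta},\rho)\le c\int s\,\one_{\rho+m>c+\theta}.
\end{equation}
The indicator equals $\one_{m>\theta}$ if $\theta>0$, and $\one_{\rho>c}$ if $\theta=f(c+)$. Make the second choice, multiply by $l(l-1)c^{l-2}$ and integrate in $c$. This gives $\frac d{dt}\int\rho^l\le l\norma s_\infty\int\rho^l$, and $l\to\infty$ yields the first bound in Theorem~\ref{thm:ex}.

Under $\boldsymbol{(S)}$ we introduce the scaled excess and the free space,
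\[
w=\kappa(\rho-1)_+,\qquad z=(1-\rho)_+ .
\]
The next lemma, a level set iteration in the manner of Stampacchia, completes the proof of Theorem~\ref{thm:ex}.

\begin{lemma}[Maximal density]\label{lem:max}
Under $\boldsymbol{(S)}$, $w\le C_\infty$.
\end{lemma}

\begin{proof}
For $h\ge0$, take $c=\theta=1+h/\kappa$ in \eqref{eq:int}. Since $\kappa\rho-w$ is non-decreasing in $\rho$,
\begin{equation}\label{eq:w}
\frac1{\kappa+h}\frac d{dt}\int(w-h)_++\E(\one_{w>h},w)\le\int s\,\one_{w>h},
\end{equation}
with zero initial value. Suppose that $|\{w(t)>h_*\}|\le\omega\le M$ for a.e.~$t>0$, and set
\[
g=(w-h_*)_+,\qquad Y=\int_{h_*}^\infty\frac{(w-h)_+}{\kappa+h}\,dh\le\frac{g^2}{2(\kappa+h_*)} .
\]
By \eqref{eq:FK}, $\E(g,w)\ge\E(g)\ge\norma g_2^2/\gamma$ with $\gamma=C(\delta^2+\omega^{2/d})$. Integrating \eqref{eq:w} over $h>h_*$, we get
\[
\frac d{dt}\int Y\le\norma s_\infty\omega^{1/2}\norma g_2-\frac{\norma g_2^2}\gamma\le\frac\gamma2\norma s_\infty^2\omega-\frac{\kappa+h_*}\gamma\int Y .
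\]
Hence $2(\kappa+h_*)\int Y\le\gamma^2\norma s^2_\infty\omega$ for all times. On $\{w>h_*+h\}$ we have $2(\kappa+h_*+h)Y\ge h^2$, so that
\[
|\{w(t)>h_*+h\}|\le(1+h)\,h^{-2}\gamma^2\norma s_\infty^2\,\omega .
\]
As $\gamma\le C$, this is at most $\omega/2$ when $h$ is a large fixed multiple of $\gamma$.

By conservation of mass, $|\{w(t)>0\}|\le M$. We thus find levels $0=h_0<h_1<\dots$ with
\[
|\{w(t)>h_i\}|\le2^{-i}M,\qquad h_{i+1}-h_i\le C(\delta^2+2^{-2i/d}).
\]
Since $\mu_\delta\le C\delta^{-1}|x|^{1-d}e^{-|x|}$, splitting the convolution at $|x|=|E|^{1/d}$ shows that $\mu_\delta*\one_E\le C\min\{1,|E|^{1/d}/\delta\}$ for any set $E$. From $w\le\sum_i(h_{i+1}-h_i)\one_{w>h_i}$ we deduce
\[
\mu_\delta*w\le C\sum_i(\delta^2+2^{-2i/d})\min\{1,2^{-i/d}/\delta\}\le C_1 .
\]
Let $C_\infty=(C_1+\norma s_\infty)/a$. Then $s+\LL w\le0$ on $\{w>C_\infty\}$, and \eqref{eq:w} with $h=C_\infty$ concludes the proof.
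\end{proof}

\subsection{Flux estimates}

\begin{lemma}[Gradient structure]\label{lem:flux}
For $\theta\ge0$ let $B_\theta(r)=\kappa\int_0^r(f-\theta)_+\,dc$, so that $B_0=B$. Then
\begin{equation}\label{eq:flux}
\norma{(m-\theta)_+\nabla q-\nabla\eta_\delta*B_\theta(\rho)}_{L^1(Q)}\le C\delta\log\big(2+\min\{1/\theta,\kappa/\delta^2\}\big).
\end{equation}
Moreover $\int_0^T\E(B(\rho))\,dt\le C\kappa$, and under $\boldsymbol{(S)}$ this integral is at most $C$.
\end{lemma}

\begin{proof}
The function $B_\theta$ is convex, and $g=\kappa(m-\theta)_+$ is a subgradient at $\rho$. Write $\rho'=\rho(x',\alpha')$. Since $\nabla\eta$ has zero mean, the function in \eqref{eq:flux} is the integral of $-\nabla\eta_\delta(x-x')$ against
\[
B_\theta(\rho')-B_\theta(\rho)-g\,(\rho'-\rho)\ge0 .
\]
Exchanging the two points and adding turns this expression into $[g][\rho]$. As $|\nabla\eta_\delta|\le\mu_\delta/\delta$, the norm in \eqref{eq:flux} is at most
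\[
\delta\int_0^T\E(g,\rho)\,dt=\delta\int_\theta^\infty\int_0^T\kappa\,\E(\one_{m>\theta'},\rho)\,dt\,d\theta' .
\]
The inner integral vanishes for $\theta'\ge C$. It is at most $C/\theta'$ by \eqref{eq:int}, and trivially at most $C\kappa/\delta^2$. This proves \eqref{eq:flux}. Next,
\[
\E(B(\rho))\le C\kappa\,\E(B(\rho),\rho)=C\kappa\int_0^\infty\kappa f(c)\,\E(\one_{\rho>c},\rho)\,dc .
\]
By \eqref{eq:int}, the time integral of the last integrand is at most $C$. Only $c\le C$ contribute, and under $\boldsymbol{(S)}$ only $c\in[1,1+C_\infty/\kappa]$.
\end{proof}

Under $\boldsymbol{(S)}$ we split the flux as $m\nabla q=m\nabla P+\Sigma$, where
\[
P=\eta_\delta*w,\qquad\Sigma=-\kappa\,m\,\nabla\eta_\delta*z,\qquad|\Sigma|\le\lambda:=\kappa\,\delta^{-1}m\,\mu_\delta*z .
\]
Then
\begin{equation}\label{eq:P}
\norma{\nabla P}_{L^2(Q)}\le C,\qquad\norma{(m-1)\nabla P}_{L^1(Q)}\le C(\delta+1/\kappa).
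\end{equation}
The first bound follows from \eqref{eq:A1} and $\E(w)\le\E(B(\rho))$. For the second, note that $|m-1|\le\one_{w=0}+C/\kappa$ and
\[
\int\one_{w=0}|\nabla P|\le\delta\int\one_{w=0}\LL w=\delta\,\E(\one_{w>0},w),
\]
and use \eqref{eq:w} with $h=0$.

\subsection{Estimates in the rim}\label{sec:rim}

Here we assume that $\boldsymbol{(S)}$ holds, that $\eta$ has an exponential tail, and that $\delta\to0$ along a sequence for which $\delta\log\kappa$ has a positive limit. We call $L$ the minimum of this limit and $\sqrt d$, and we omit the index of the sequence.

Let $K$ be the multiple of $e^{-|x|}$ with unit integral. On $[-\frac12,\frac12]^d$, the periodisation of $K_\delta$ is at most $C\delta^{-d}e^{-|x|/\delta}$, whereas $\mu_\delta\ge C^{-1}\delta^{-1}N(\sqrt d/\delta)\,e^{-|x|/\delta}$. Hence there is $\Lambda=\Lambda(\delta)\ge1$ with
\[
K_\delta*z\le\Lambda\,\mu_\delta*z,\qquad\delta\log\Lambda\to0 .
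\]
We may suppose $\Lambda\le\kappa$. Using a logarithmic transform, as in Varadhan's formula \cite{V}, we define a soft distance from the free space:
\[
Z=\Lambda/\kappa+K_\delta*z,\qquad u=-\delta\log Z .
\]
Since $|\nabla K|=K$,
\begin{equation}\label{eq:Du}
|\nabla u|\le\min\{1,\kappa\,\mu_\delta*z\}.
\end{equation}
Together with $1/\kappa\le Z\le2$ and $\int Z\ge1-M$, this gives $-\delta\log2\le u\le L+o(1)$.

\begin{lemma}[Soft distance]\label{lem:Z}
For a.e.~$t$,
\begin{equation}\label{eq:zZ}
\int\frac{z+\mu_\delta*z}Z\le C,\qquad\int z\,|u|\le C\delta .
\end{equation}
Moreover $D_tZ\le C$, and $D_tZ$ is a measure of total variation at most $C$ on $Q$.
\end{lemma}

\begin{proof}
Divide $\Omega$ into cubes with side between $\delta/2$ and $\delta$. On each cube, $CZ$ dominates the mean value of $z$, so $\int z/Z\le C$. Next, $\mu\le CK+\mu\one_{|x|\le1}$, and $Z(x')\le eZ(x)$ for $|x-x'|\le\delta$. This gives the bound on $\int\mu_\delta*z/Z$. The last bound in \eqref{eq:zZ} follows from $|u|\le\delta(1+1/Z)$.

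Subtracting \eqref{eq:weak} from \eqref{eq:ent} with $(c,\theta)=(1,0)$ gives $\T z\le\norma s_\infty$. Hence
\[
D_tZ=K_\delta*\T z+\int_{\R^d}\big(v(x)-v(x')\big)\cdot\nabla K_\delta(x-x')\,\bar z(x')\,dx'\le C .
\]
The non-negative measure $C-D_tZ$ has bounded mass on $Q$, because $0\le Z\le2$.
\end{proof}

The next proposition is the key estimate. It says that $\Sigma$ is bounded, is aligned with $\nabla u$, and lives where $|\nabla u|=1$.

\begin{proposition}[Optimality of the flux]\label{prop:rim}
Let $\varphi\in C_c^\infty([0,\infty[\,\times\Omega;\R^+)$, and let $\psi$ be smooth and non-decreasing with $\psi(0)=0$. Then
\begin{equation}\label{eq:R1}
\iint m\nabla q\cdot\nabla\big(\varphi\,\psi(u)\big)\le\iint s\,\varphi\,\psi(u)+C\delta .
\end{equation}
Moreover, $\lambda$ is bounded in $L^1(Q)$ and, for each $\xi<L$,
\begin{equation}\label{eq:R2}
m\nabla q\cdot\nabla u-|\Sigma|\to0\quad\text{and}\quad m\,\one_{u\le\xi}\to0\qquad\text{in }L^1(Q).
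\end{equation}
\end{proposition}

\begin{proof}
We use test functions built from $Z$. To justify this, first replace $Z$ by its average over $[t,t+\tau]$. This average is Lipschitz continuous and obeys the same bounds on $Z$ and $D_tZ$. The terms containing $D_tZ$ are estimated through these bounds alone, and then $\tau\to0$ by dominated convergence.

\emph{Step 1.} Test \eqref{eq:weak} with $\Phi=\varphi\psi(u)$. Since $\rho=1+w/\kappa-z$,
\[
\iint m\nabla q\cdot\nabla\Phi=\iint s\,\Phi+\iint\Big(\frac w\kappa-z\Big)\Big(\psi(u)D_t\varphi-\delta\,\varphi\,\psi'(u)\frac{D_tZ}Z\Big)-\int(1-\rho_o)\Phi(0).
\]
The last term is at most $C\delta$, as $\psi(u)\ge-C\delta$. The second integrand on the right is at most
\[
C\Big(\frac{|u|}\kappa+z|u|+\delta\,|D_tZ|+\delta\,\frac zZ\Big),
\]
where we used $w\le C$, $\kappa Z\ge1$ and, for the last summand, the one-sided bound $D_tZ\le C$. Now $|u|\le\delta\log(2\kappa)$, and Lemma~\ref{lem:Z} gives \eqref{eq:R1}.

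\emph{Step 2.} We apply the entropy inequalities with a weight adapted to the local size of $m$. Let $r=\delta^4/(\kappa Z)$, so that $r\le\delta^4$ and $\delta\nabla r/r=\nabla u$. Let $\beta(t)$ be a smooth non-increasing cut-off, equal to $1$ on $[0,T]$ and to $0$ after $T+1$. Test \eqref{eq:ent}, for $\theta>0$ and $c=\max\{\theta,1\}$, with $\delta\beta/(\theta+r)$, and integrate in $\theta$. Setting $\tilde m=m-r\log(1+m/r)$, we have
\[
\int_0^m\frac{\theta\,d\theta}{\theta+r}=\tilde m,\qquad\int_0^m\frac{m-\theta}{(\theta+r)^2}\,d\theta=\frac{\tilde m}r,\qquad\int_0^\infty\frac{(\rho-c)_+}{(\theta+r)^2}\,d\theta\le\frac w{\kappa r}.
\]
Dropping the term with $\beta'\le0$, we obtain
\begin{equation}\label{eq:V}
-\delta\kappa\iint\beta\,\tilde m\,\LL\rho\le\iint\beta\Big(\tilde m\nabla q\cdot\nabla u+C\delta\log\Big(1+\frac mr\Big)+\delta\,w\,\frac{|D_tZ|}{\kappa Z}\Big).
\end{equation}
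The last term contributes at most $C\delta$. Since $m/r\le\delta^{-4}\Lambda(m+\delta\lambda)$, the logarithmic term is at most $o(1)+C\delta^2\lambda$.

We now replace $\tilde m$ by $m$. We have $0\le m-\tilde m\le\sqrt{mr}$. Where $m>0$ we have $z=0$, and so $\delta\kappa|\LL\rho|+|\nabla q|\le C\delta^{-1}(1+\kappa\mu_\delta*z)$. The error is thus bounded pointwise by
\[
C\delta^{-1}\sqrt{mr}\,(1+\kappa\mu_\delta*z)\le C\delta+C\delta^{3/2}\Big(\lambda+\frac{\mu_\delta*z}Z\Big).
\]
Finally, $-\delta\kappa\int m\LL\rho=\delta\,\E(m,w)+\int\lambda\ge\int\lambda$. By \eqref{eq:zZ}, inequality \eqref{eq:V} becomes
\begin{equation}\label{eq:lam}
(1-C\delta)\iint\beta\lambda\le\iint\beta\,m\nabla q\cdot\nabla u+o(1).
\end{equation}

\emph{Step 3.} By \eqref{eq:R1} with $\varphi=\beta$ and $\psi(u)=u$, the right-hand side of \eqref{eq:lam} is bounded above. Hence $\iint\beta\lambda\le C$. By \eqref{eq:Du}, $m|\nabla u|^2\le\delta\lambda$, so \eqref{eq:P} gives $\beta\,m\nabla P\cdot\nabla u\to0$ in $L^1$. Then \eqref{eq:lam} reads $\iint\beta(\lambda-\Sigma\cdot\nabla u)\le o(1)$. As $\Sigma\cdot\nabla u\le|\Sigma|\le\lambda$, the first part of \eqref{eq:R2} follows.

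On $\{u\le\xi\}$ we have $Z\ge e^{-\xi/\delta}\ge2\Lambda/\kappa$ for small $\delta$. There $\kappa\mu_\delta*z\ge1$, so that $m\le\delta\lambda$. This gives the second part.
\end{proof}

\section{Continuous dependence on initial data for the limit problems}\label{sec:dep}

The functions $u$ and $w$ above may oscillate in time, so that we cannot pass to the limit directly in the constraint $(L-u)p=0$. We use instead a kinetic formulation, modelled on \cite{CP}, which is stable under weak convergence. As in \cite{C}, it keeps track of the dissipation. The treatment of the rim is the new ingredient.

The kinetic variable $\xi\in I=\,]-1,\infty[$ is a level of $\rho-1$ for \eqref{eq:loc}, and a level of $\rho-1+u+p$ for \eqref{eq:PL}. We set
\[
\begin{array}{llll}
\text{for \eqref{eq:loc}:}&L=0,&b(\xi)=1+\xi,&A(\xi)=\kappa f(1+\xi);\\
\text{for \eqref{eq:PL}:}&0\le L\le\sqrt d,\quad&b(\xi)=1+\min\{\xi,0\},\quad&A(\xi)=\one_{\xi>L}.
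\end{array}
\]
Let $\chi:Q\times I\to[0,1]$ be non-increasing in $\xi$ and zero for $\xi$ beyond some constant. Let $\sigma$ be a finite vector measure on $Q\times\,]0,L[$. We associate with them $\nu=-\partial_\xi\chi$ and
\begin{equation}\label{eq:n}
R(\xi)=\int_\xi^\infty b'\chi\,d\xi',\qquad S(\xi)=\int_\xi^\infty\big(\sigma+A\nabla\chi\,d\xi'\big),\qquad n=-\T R+\dv S+b\,s\,\chi .
\end{equation}

\begin{definition}
The pair $(\chi,\sigma)$ is a kinetic solution, with density $R(-1)$, if, in the sense of distributions:
\begin{itemize}
\item[\rm(K1)] $n(-1)=0$ and $n(\xi)\ge0$ on $Q$ for a.e.~$\xi$;
\item[\rm(K2)] $|\nabla\chi|\le\nu$ and $|\sigma|\le n$ on $Q\times\,]0,L[$;
\item[\rm(K3)] $n/A\ge2\zeta\cdot\nabla\chi-|\zeta|^2\nu$ on $Q\times\operatorname{int}\{A>0\}$, for all $\zeta\in\R^d$;
\item[\rm(K4)] $\tau^{-1}\int_0^\tau\int_{\Omega\times I}b'\,|\chi-\one_{b<\rho_o}|\to0$ as $\tau\to0$.
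\end{itemize}
\end{definition}

Since $R=0$ for $0<\xi<L$, integrating (K2) in $x$ gives, for intervals $J\subset\,]0,T[$ and $J'\subset\,]0,L[$,
\begin{equation}\label{eq:sig}
|\sigma|(J\times\Omega\times J')\le\int_{J\times\Omega\times J'}s\chi\le\norma s_\infty|J|\,|J'| .
\end{equation}

\begin{lemma}[Initial trace]\label{lem:tr}
Condition {\rm(K4)} follows from {\rm(K2)} if {\rm(K1)} holds on $[0,T[\,\times\Omega$ with the initial value $(\rho_o-b(\xi))_+$ for $R(\xi)$.
\end{lemma}

\begin{proof}
Testing with $(1-t/\tau)_+\varphi(x)$, $\varphi\ge0$, gives
\[
\tau^{-1}\int_0^\tau\!\!\int_\Omega R(\xi)\varphi\le\int_\Omega(\rho_o-b(\xi))_+\varphi+C_\varphi\tau .
\]
Choose a smooth partition of unity $\varphi_i$ and levels $\xi_i$ such that $\sum_i\int\varphi_i|\rho_o-b(\xi_i)|$ is arbitrarily small. Since
\[
\int_Ib'\chi\one_{b>\rho_o}\,d\xi\le\sum_i\varphi_i\big(R(\xi_i)+|\rho_o-b(\xi_i)|\big),
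\]
the positive part of $\chi-\one_{b<\rho_o}$ satisfies (K4). By conservation of mass, so does the negative part.
\end{proof}

\begin{proposition}[$L^1$ contraction]\label{prop:con}
Two kinetic solutions satisfy, for a.e.~$t$,
\begin{equation}\label{eq:con}
\int_{\Omega\times I}b'\chi_1(1-\chi_2)\le\int_\Omega(\rho_{o,1}-\rho_{o,2})_+ .
\end{equation}
In particular, all kinetic solutions with the same datum have the same density $\rho$, and $\chi=\one_{b<\rho}$ where $b'>0$. Furthermore, if $(\chi_1,\sigma_1)$ is a kinetic solution, then so is $(\chi_1^2,\sigma)$ for a suitable $\sigma$.
\end{proposition}

\begin{proof}
Mollify $\chi_i,\sigma_i,\nu_i,R_i,S_i,n_i$ in $(t,x)$ at scale $\varepsilon$, keeping the notation. Then $\chi_i$ and $n_i$ are $BV$ in $\xi$. By \eqref{eq:sig}, $\phi_i=-\partial_\xi S_i=\sigma_i+A\nabla\chi_i$ and its derivatives in $x$ are bounded functions. Let $\nu_i^a$ be the density of the absolutely continuous part of $\nu_i$ in $\xi$. Optimising (K3) in $\zeta$ gives
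\begin{equation}\label{eq:K3}
A|\nabla\chi_i|^2\le n_i\,\nu_i^a .
\end{equation}
At jumps in $\xi$ we use the mean of the one-sided limits. For each $(t,x)$, the measure on $I$
\[
\mathcal D=n_1\nu_2+n_2\nu_1-(\phi_1\cdot\nabla\chi_2+\phi_2\cdot\nabla\chi_1)\,d\xi
\]
is non-negative. This follows from (K2) on $]0,L[$, from \eqref{eq:K3} and the arithmetic--geometric mean inequality where $A>0$, and from (K1) elsewhere.

Let $\tilde n_i$ be given by \eqref{eq:n} for the mollified pair. The difference $\tilde n_i-n_i$ consists of two commutators. The one involving $s\chi_i$ is $O(\varepsilon)$. The one involving $\dv(R_iv)$ is Lipschitz in $\xi$, uniformly in $\varepsilon$. It tends to zero for each $\xi$ by \cite[Lemma~II.1]{DL}: for bounded $g$ and Lipschitz $v$, $\dv(g^\varepsilon v)-\dv(gv)^\varepsilon\to0$ in $L^1_{\rm loc}$. Hence $\tilde n_i=n_i+o(1)$, where $o(1)$ denotes a term whose supremum in $\xi$ tends to zero in $L^1_{\rm loc}(Q)$.

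Let $\tilde n$ be given by \eqref{eq:n} for $\chi=\chi_1\chi_2$ and $\sigma=\chi_1\sigma_2+\chi_2\sigma_1$. Differentiating in $\xi$,
\begin{align*}
\partial_\xi\tilde n_i&=b'D_t\chi_i-\dv\phi_i+b\,s\,\partial_\xi\chi_i,\\
\partial_\xi\tilde n&=\chi_2\,\partial_\xi\tilde n_1+\chi_1\,\partial_\xi\tilde n_2-\phi_1\cdot\nabla\chi_2-\phi_2\cdot\nabla\chi_1 .
\end{align*}
Integrate by parts over $]\xi,\infty[$. As $\nu_i(I)\le1$, we get
\begin{equation}\label{eq:prod}
\tilde n(\xi)=\chi_2\,n_1(\xi)+\chi_1\,n_2(\xi)-\mathcal D(]\xi,\infty[)+o(1).
\end{equation}
Letting $\xi\to-1$ and integrating in $x$ gives
\begin{equation}\label{eq:mono}
\frac d{dt}\int_{\Omega\times I}b'\chi_1\chi_2=\int_\Omega\mathcal D(I)+o(1).
\end{equation}
Thus, in the limit $\varepsilon\to0$, $\int_{\Omega\times I}b'\chi_1\chi_2$ is non-decreasing. By (K4) it starts from $\int\min\{\rho_{o,1},\rho_{o,2}\}$, while $\int_{\Omega\times I}b'\chi_1=\int\rho_{o,1}$. This proves \eqref{eq:con}.

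Now let the two solutions coincide. By \eqref{eq:con}, the integral on the left of \eqref{eq:mono} converges to a constant, so $\mathcal D(I)\to0$ in $L^1_{\rm loc}(Q)$. Then \eqref{eq:prod} gives $\tilde n=2\chi_1n_1+o(1)$. Also
\[
\sigma=2\chi_1\sigma_1,\qquad\nabla\chi=2\chi_1\nabla\chi_1,\qquad\nu=2\chi_1\nu_1 .
\]
Multiply the mollified (K1)--(K3) by $2\chi_1$, and let $\varepsilon\to0$ along a subsequence on which $\sigma$ converges weakly. This gives (K1)--(K3) for $\chi_1^2$. Condition (K4) is unchanged.
\end{proof}

\begin{proposition}[Kinetic and weak solutions]\label{prop:eq}
The density of a kinetic solution is a weak solution to \eqref{eq:loc}, respectively \eqref{eq:PL}. Conversely, if $L>0$, every weak solution to \eqref{eq:PL} is the density of a kinetic solution.
\end{proposition}

\begin{proof}
Square $\chi$ repeatedly. The bound \eqref{eq:sig} is uniform, so we can pass to the limit and obtain a kinetic solution with the same density and with values in $\{0,1\}$. It has the form $\chi=\one_{\xi<U}$. Set
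\[
\rho=b(U),\qquad u=\int_0^L\chi\,d\xi,\qquad p=\int_IA\chi\,d\xi,\qquad\Sigma=\sigma(\,\cdot\times\,]0,L[).
\]
For \eqref{eq:loc} we have $p=B(\rho)$, and for \eqref{eq:PL} the algebraic constraints are clear. Conditions (K1) and (K4) give the equation and the initial value, and (K2) gives $|\nabla u|\le1$. By \eqref{eq:sig}, $\Sigma=\Sigma(t)\,dt$ with $|\Sigma(t)|(\Omega)\le\int su(t)$. After mollification, \eqref{eq:K3} gives $|\nabla p|^2\le C\int_In\,d\xi$. The mass of $n$ is finite because $R$ is bounded, so $\nabla p\in L^2(Q)$.

Conversely, take a weak solution with $L>0$, and let $\Psi=\nabla p+\Sigma$. Let $\varphi$ be smooth and supported in a ball. The function $t\mapsto\int(1-\rho)\varphi$ is absolutely continuous. It vanishes a.e.~on the set of times at which $u>0$ in the ball, and hence so does its derivative. Using countably many $\varphi$, we find that for a.e.~$t$
\[
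\dv\Psi+s=0\quad\text{in the open set }\{u(t)>0\}.
\]
Fix such a $t$, and let $u^\varepsilon$ be a mollification of $u(t)$. Along a subsequence, $\Sigma\cdot\nabla u^\varepsilon$ converges weakly to a measure $\gamma$ with $|\gamma|\le|\Sigma|$. Test with $\varphi\psi(u^\varepsilon)$, where $\psi$ is smooth and vanishes near $0$. Since $\nabla p\cdot\nabla u=0$ a.e.,
\begin{equation}\label{eq:W}
\dv\big(\psi(u)\Sigma+\psi(L)\nabla p\big)+s\,\psi(u)=\psi'(u)\,\gamma .
\end{equation}
Integrating and letting $\psi'\uparrow\one_{]0,\infty[}$ gives $\gamma(\{u>0\})=\int su\ge|\Sigma|(\Omega)$. Hence $\gamma=|\Sigma|$ and $|\Sigma|(\{u=0\})=0$. Choosing $\psi$ non-decreasing and small, with $\psi'(L)=1$, gives $|\Sigma|(\{u=L\})=0$.

Let $\chi=\one_{\xi<\rho-1+u+p}$, and let $\sigma$ be the image of $\Sigma(t)\,dt$ under $(t,x)\mapsto(t,x,u)$. Then \eqref{eq:W} and $|\nabla u|\le1$ give (K2). Letting a non-decreasing $\psi$ tend to $\one_{[L,\infty[}$ and to $\one_{]0,\infty[}$ in \eqref{eq:W}, we get
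\[
\Delta p+s\,\one_{u=L}\ge0,\qquad\T\rho=\dv\Psi\ge-s\,\one_{u>0}.
\]
Test the first inequality with $\varphi\,G(p)$, where $\varphi\ge0$ and $G=\Gamma'$ is non-decreasing with $G(0)=0$. This gives
\[
\Delta\Gamma(p)+s\,G(p)\ge G'(p)|\nabla p|^2\ge2\zeta\cdot\nabla G(p)-|\zeta|^2G'(p),
\]
which is (K3). The second inequality is an ordinary differential inequality along a.e.~integral curve of $v$, with initial value $\rho_o$. It implies $\T\min\{\rho,c\}\ge-c\,s\one_{\rho>c}$ for a.e.~$c<1$, that is, $n\ge0$ for $\xi<0$. All these relations hold up to $t=0$, so Lemma~\ref{lem:tr} applies.
\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{Passage to the limit}

Take a sequence of solutions as in Theorem~\ref{thm:loc} or in Theorem~\ref{thm:main}, with $L$ replaced by $\min\{L,\sqrt d\}$. In the first case let $\chi_j=\one_{\rho_j>1+\xi}$. In the second case let
\[
\chi_j=\one_{\rho_j>1+\xi}\ \text{ for }\xi<0,\qquad\chi_j=\one_{u_j>\xi}\ \text{ for }0<\xi<L,\qquad\chi_j=\one_{w_j>\xi-L}\ \text{ for }\xi>L .
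\]

\begin{proposition}\label{prop:lim}
Every weak-$*$ limit point $\chi$ of $\bar\chi_j$ is a kinetic solution, for a suitable $\sigma$.
\end{proposition}

\begin{proof}
We pass to subsequences and mostly omit $j$. Test functions $\varphi\ge0$ are taken in $C_c^\infty([0,T[\,\times\Omega)$. By Theorem~\ref{thm:ex}, $\chi=0$ for large $\xi$. If $L=0$, each $\chi_j$ is monotone in $\xi$. If $L>0$, then $\chi$ is monotone across $\xi=0$ because $zu\to0$ in $L^1$. It is monotone across $\xi=L$ by \eqref{eq:R2}, since $\one_{w>0}\le m$.

\emph{The rim.} Let $L>0$. Consider the images of $\Sigma$ and $|\Sigma|$ under $(t,x,\alpha)\mapsto(t,x,u)$. They converge to measures $\sigma$ and $\varsigma\ge|\sigma|$ on $[0,T[\,\times\Omega\times[0,L]$. Take $\psi$ as in Proposition~\ref{prop:rim}. By \eqref{eq:P} and \eqref{eq:R2}, $\psi(u)m\nabla P-\psi(L)\nabla P\to0$ in $L^1$. So \eqref{eq:R1} and \eqref{eq:R2} give
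\begin{equation}\label{eq:limrim}
\iint\varphi\,\psi'(u)\,|\Sigma|\le\iint\big(s\,\varphi\,\psi(u)-\psi(u)\,\Sigma\cdot\nabla\varphi-\psi(L)\nabla P\cdot\nabla\varphi\big)+o(1).
\end{equation}
For $\varphi=\varphi(t)$ this yields $\int\varphi\psi'\,d\varsigma\le\norma s_\infty\psi(L)\int\varphi\,dt$. Hence $\varsigma$ charges neither $\{t=0\}$ nor $\{\xi=0\}$ nor $\{\xi=L\}$. Since $P\rightharpoonup\int_L^\infty\chi\,d\xi$, the limit of \eqref{eq:limrim} for $\psi'\in C^\infty_c(]0,L[)$ is $\varsigma\le n$. The inequality $|\nabla\chi|\le\nu$ is the limit of $|\nabla\psi(u)|\le\psi'(u)$. This proves (K2).

\emph{The levels below the threshold.} We have $m\nabla q\to S(-1)$ in distributions. For $L>0$ this follows from the above, and for $L=0$ from \eqref{eq:flux} with $\theta=0$. So \eqref{eq:weak} gives $n(-1)=0$. If $f(1+\xi)=0$, then $S(\xi)=S(-1)$, and \eqref{eq:ent} with $(c,\theta)=(1+\xi,0)$ gives $n(\xi)\ge0$ for a.e.~such $\xi$.

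\emph{The levels where $A>0$.} Let $c(\xi)=1+\xi$ in the first case and $c(\xi)=1+(\xi-L)/\kappa$ in the second, and let $\theta=f(c)$. Take $0\le F\in C_c^\infty(\operatorname{int}\{A>0\})$, let $\xi_0=\min\operatorname{supp}F$, and set $W=\max\{\xi_0,c^{-1}(\rho)\}$. The function $W$ is a uniformly Lipschitz function of $B(\rho)$. By Lemma~\ref{lem:flux}, $\int_0^T\E(W)\,dt$ is bounded along the sequence.

For $\xi\in\operatorname{supp}F$ we have $\chi_j=\one_{W>\xi}$, and $A_j=\kappa\theta c'$ tends uniformly to $A$. Also $\rho\le c(W)$, with equality where $\chi_j=1$, so that $\chi_j\LL\rho\le c'\chi_j\LL W$. Thus \eqref{eq:ent} gives, for a.e.~such $\xi$,
\[
A_j^{-1}\Big(-\T(\rho-c)_++\dv\big((m-\theta)_+\nabla q\big)+c\,s\,\chi_j\Big)\ge-\chi_j\,\LL W .
\]
By \eqref{eq:flux}, $(m-\theta)_+\nabla q\to\nabla\int_\xi^\infty(A(\xi')-A(\xi))\chi\,d\xi'$. The left-hand side therefore converges to $n/A-\Delta\int_\xi^\infty\chi\,d\xi'$. Integrate against $F(\xi)$. If $G'=F$ and $\Gamma'=G$, with $G$ and $\Gamma$ vanishing at $\xi_0$, then
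\[
G(W)=\int_IF\chi_j\,d\xi,\qquad\Gamma(W)=\int_IF\int_\xi^\infty\chi_j\,d\xi'\,d\xi,\qquad F(W)=\int_IF'\chi_j\,d\xi .
\]
Hence \eqref{eq:A3} gives (K3), and for $\zeta=0$ the rest of (K1).

All these relations hold up to $t=0$, so Lemma~\ref{lem:tr} gives (K4).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:loc} and~\ref{thm:main}}

\emph{Convergence.} By Propositions~\ref{prop:lim} and~\ref{prop:con}, all limit points $\chi$ equal the same function $\one_{b<\rho_*}$ on $\{b'>0\}$. Since $0\le\chi_j\le1$, weak convergence to a characteristic function is strong. As $\rho_j=\int_Ib'\chi_j\,d\xi+o(1)$, we conclude that $\rho_j\to\rho_*$ in $L^1(Q\times\,]0,1[)$. By Proposition~\ref{prop:eq}, $\rho_*$ is a weak solution.

Every $L$ is attained by some sequence, for instance with $N$ constant, so \eqref{eq:PL} has a weak solution for every $L$. For $L>0$ it is unique by Propositions~\ref{prop:eq} and~\ref{prop:con}. For $L=0$ uniqueness is proved below. The contraction is then \eqref{eq:con}.

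\emph{Error estimates.} We use the $H^{-1}$ method, as in \cite{DDP}. Let $\rho_*$ be a weak solution to \eqref{eq:loc}, with $p_*=B(\rho_*)$, or to \eqref{eq:PL} with $L=0$ and pressure $p_*$. Let $-\Delta\Phi=\bar\rho-\rho_*$. The gradient $\nabla\Phi$ is bounded, because the densities are. Both equations have fluxes in $L^2(Q)$, and so
\[
\frac12\frac d{dt}\norma{\nabla\Phi}_2^2=-\int\Delta\Phi\;v\cdot\nabla\Phi-\int(\rho-\rho_*)\big(B(\rho)-p_*\big)+\mathcal R,
\]
where
\[
|\mathcal R|\le C\norma{m\nabla q-\nabla\eta_\delta*B(\rho)}_1+C\norma{B(\rho)-\eta_\delta*B(\rho)}_1 .
\]
Integrating by parts, the first term on the right is at most $C\norma{\nabla v}_\infty\norma{\nabla\Phi}_2^2$. The second is non-positive for \eqref{eq:loc}. For \eqref{eq:PL} it is at most $\int(\rho-1)_+p_*\le C/\kappa$. By Lemma~\ref{lem:flux} and \eqref{eq:A1},
\[
\int_0^T|\mathcal R|\,dt\le C\delta\big(\log(\kappa/\delta)+\sqrt\kappa\big),
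\]
and under $\boldsymbol{(S)}$ the term $\sqrt\kappa$ can be omitted. Gronwall's lemma gives both error estimates.

The same computation for two weak solutions has no remainder, and its second term is non-positive. This proves uniqueness for \eqref{eq:loc} and for $L=0$. In particular $\rho_*$ obeys the $L^\infty$ bound of Theorem~\ref{thm:ex}, so the constant in Theorem~\ref{thm:loc} does not depend on $H$.\qed

\section{Comparison of the limit models}\label{sec:comp}

Let $0<\ell_o<1/2$ and $\rho_o=\one_{|x_1|<\ell_o}$. Let $v=V(x_1)e_1$, with $V'<0<V''$ near $[-\ell_o,\ell_o]$. Put $\ell=(\ell_o-L)_+$ and solve
\[
\dot X=\frac1{2\ell}\int_{X-\ell}^{X+\ell}V(y)\,dy,\qquad X(0)=0,
\]
where the right-hand side means $V(X)$ if $\ell=0$. For small times,
\[
\rho^L=\one_{|x_1-X(t)|<\ell_o}.
\]
To see this, take
\[
u=\min\{L,(\ell_o-|x_1-X|)_+\},\qquad p=\one_{|x_1-X|<\ell}\int_{X-\ell}^{x_1}(V-\dot X)\,dy,\qquad\Sigma=(V-\dot X)\,\one_{\ell<|x_1-X|<\ell_o}\,e_1 .
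\]
Then $\rho^Lv-\nabla p-\Sigma=\rho^L\dot Xe_1$, which gives the equation. Since $V$ decreases, $p\ge0$ and $\Sigma$ points along $\nabla u$. Hence $\int|\Sigma|=\int(V-\dot X)\,\partial_1u=\int su$, as Definition~\ref{def:PL} requires.

A packed block thus moves with the belt velocity averaged over its fluid core. This is the mean over the whole block in the Hele-Shaw model, and the value at the midpoint in the granular model. As $V$ is strictly convex, $\dot X(0)$ is strictly decreasing in $L\in[0,\ell_o]$. The problems \eqref{eq:PL} with $0\le L<1/2$ therefore differ from each other and from the granular one. In particular, for kernels with exponential tail, the limits $\delta\to0$ and $\kappa\to\infty$ in \eqref{eq:1} do not commute.

\appendix
\section{Technical Lemma}

\begin{lemma}
Let $g\in L^2(\Omega\times\,]0,1[)$, and let $k\ge0$ be even with $(1+|x|^2)k\in L^1(\R^d)$. Then
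\begin{equation}\label{eq:A1}
\E_k(g)+\delta^{-2}\norma{g-\eta_\delta*g}_2^2+\norma{\nabla\eta_\delta*g}_2^2\le C_k\,\E(g).
\end{equation}
If $|\{g\ne0\}|\le\omega\le M<1$, then
\begin{equation}\label{eq:FK}
\norma g_2^2\le C(\delta^2+\omega^{2/d})\,\E(g).
\end{equation}
Finally, let $\Gamma$ be smooth and convex, $G=\Gamma'$, $F=\Gamma''$ and $\zeta\in\R^d$. If $|W|\le C$ and $\varphi(x)\ge0$ is smooth, then
\begin{equation}\label{eq:A3}
-\int\varphi\,G(W)\LL W\ge-\int\Big(\Gamma(W)\Delta\varphi+2G(W)\,\zeta\cdot\nabla\varphi+|\zeta|^2F(W)\varphi\Big)-C\delta\big(1+\E(W)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat g_l$ be the Fourier coefficients of $\bar g$. By Plancherel's formula,
\[
\delta^2\E_k(g)=\hat k(0)\norma{g-\bar g}_2^2+\sum_{l\in\mathbb Z^d}\big(\hat k(0)-\hat k(\delta l)\big)|\hat g_l|^2 .
\]
For $k\ne0$, the function $\hat k(0)-\hat k(y)$ is comparable to $\min\{1,|y|^2\}$. Hence $\E_k\le C_k\E$. The other terms in \eqref{eq:A1} are bounded by $C\E_\eta(g)$ and $C\E_{|\nabla\eta|}(g)$, by the Cauchy--Schwarz inequality.

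For \eqref{eq:FK}, note that $|\hat g_l|^2\le\omega\norma g_2^2$. If $c_d>0$ is small, there are at most $\max\{1,1/(2\omega)\}$ modes with $|l|<c_d\,\omega^{-1/d}$. They carry at most the fraction $\max\{M,1/2\}$ of $\norma g_2^2$. The rest is controlled by the formula above.

The left-hand side of \eqref{eq:A3} is $\E(\varphi G(W),W)$. Write $G$ for $G(W)$, and likewise for $\Gamma$. Let $\langle\cdot\rangle$ denote the mean of the values at the two points, so that $[\varphi G]=[\varphi]\langle G\rangle+\langle\varphi\rangle[G]$.

For the first part we use $\langle G\rangle[W]=[\Gamma]+O([W]^2)$. Its contribution is
\[
\E(\varphi,\Gamma)+O\big(\delta\,\E_{|x|\mu}(W)\big)=-\int\Gamma\,\Delta\varphi+O\big(\delta+\delta\,\E(W)\big),
\]
since $\LL\varphi=\eta_\delta*\Delta\varphi$. For the second part, write $[G]=F_*[W]$ with $0\le F_*=F(W)+O(|[W]|)$. With $y=\zeta\cdot(x-x')$,
\[
[G][W]=F_*[W]^2\ge2y\,[G]-y^2F_* .
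\]
Multiply by $\langle\varphi\rangle\mu_\delta(x-x')/(2\delta^2)$ and integrate, using the second moments in \eqref{eq:mu}. By antisymmetry, the first term gives
\[
\delta^{-2}\int G\int_{\R^d}\mu_\delta(x-x')\,\varphi(x')\,y\,dx'=-2\int G\,\zeta\cdot\nabla\varphi+O(\delta).
\]
The second gives $-|\zeta|^2\int F(W)\varphi+O\big(\delta+\delta\,\E_{|x|^2\mu}(W)^{1/2}\big)$. Adding up and using \eqref{eq:A1} proves \eqref{eq:A3}.
\end{proof}

\end{document}
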